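\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{df}[thm]{\bf Definition}
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{rem}[thm]{\bf Remark}
\newtheorem{ex}[thm]{\bf Example}
\numberwithin{equation}{section}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\ms}{\mathscr}
\newcommand{\pf}{\noindent{\bfseries Proof. }}
\newcommand{\U}{\mc U}
\newcommand{\K}{\mc K}
\newcommand{\hK}{\widehat{\mc K}}
\newcommand{\X}{\mc X}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mf g}
\newcommand{\kk}{\mf k}
\newcommand{\gl}{\mf{gl}}
\newcommand{\osp}{\mf{osp}}
\newcommand{\e}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\ot}{\otimes}
\newcommand{\bq}{{\bf q}}
\newcommand{\bb}{{\bf b}}
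\newcommand{\bff}{{\bf f}}
\newcommand{\bfe}{{\bf e}}
\newcommand{\sF}{\mathsf F}
\newcommand{\sE}{\mathsf E}
\newcommand{\low}{{\rm low}}
\newcommand{\high}{{\rm high}}

\begin{document}
\title[Crystal bases of finite-dimensional orthosymplectic modules]{Crystal bases of finite-dimensional modules over quantum orthosymplectic superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide whether a finite-dimensional irreducible module over the quantum superalgebra of $\osp_{M|2n}$ $(M\ge 4)$ has a crystal base, for all integral highest weights outside finitely many parallel hyperplanes. On one side of these hyperplanes there is no crystal lattice, however the odd crystal operators are normalized. In particular, large tensor powers of the natural module have no crystal base. On the other side we construct a crystal base and describe its crystal explicitly.
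\end{abstract}

\maketitle

\section{Introduction}

\subsection{Finite-dimensional modules and crystal bases}
Crystal bases \cite{Kas} were constructed for the polynomial representations of $\gl_{m|n}$ by Benkart, Kang and Kashiwara \cite{BKK}. They asked whether a construction by tableaux is also possible for the tensor representations of orthosymplectic Lie superalgebras. For $\osp_{1|2n}$, which has no isotropic root, crystal bases exist by \cite{MZ}.

When there is an isotropic simple root $\alpha$, the theory of \cite{BKK} requires $(\alpha|\,\cdot\,)$ to have constant sign on the weights of a module. This excludes the non-trivial finite-dimensional orthosymplectic modules (cf.~\cite{Su}). Later work has therefore treated infinite-dimensional ones: certain modules with $n=1$ \cite{Su,Zou}, $q$-oscillator modules \cite{K15,K16}, parabolic Verma modules \cite{JKU24}, and the negative half of the algebra \cite{JKU25}. The existence problem for finite-dimensional irreducible modules is recorded as open by Jang, Kwon and Uruno in \cite{JKU25}, which is the starting point of this paper.

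\subsection{Main result}
Let $\g$ be $\mf b_{m|n}=\osp_{2m+1|2n}$ or $\mf d_{m|n}=\osp_{2m|2n}$ $(m\ge2,\ n\ge1)$ with its distinguished fundamental system. Let $\alpha_m=\de_n-\e_1$ be the odd simple root. On weights $\xi$ with $(\alpha_m|\xi)\ge0$ we use the odd crystal operators of \cite{BKK}. On the other weights we use their images under the Chevalley involution. The resulting notion of a crystal base (Definition \ref{df:base}) agrees with that of \cite{BKK} whenever the latter applies.

\begin{thm}\label{thm:main}
Let $V(\la)$ be a finite-dimensional irreducible $\U(\g)$-module with highest weight $\la=\sum_{j=1}^n a_j\de_j+\sum_{i=1}^m b_i\e_i$, where $a_j,b_i\in\Z$.
\begin{itemize}
\item[(1)] If $a_1>|b_m|+m+1$, then $V(\la)$ has no crystal lattice.
\item[(2)] If $a_1\le |b_m|-n$, then $V(\la)$ has a crystal base.
\end{itemize}
\end{thm}

The module $V(\la)$ is finite-dimensional whenever $a_1\ge\dots\ge a_n\ge m$ and $(b_i)$ is dominant \cite{AYY}. So each case covers a positive proportion of the highest weights, and together they cover all but $m+n+1$ parallel hyperplanes. We do not obtain a classification on these hyperplanes; see Remark \ref{rem:strip}. Nor do we treat half-integral weights, or the other fundamental system $\mf c_{m|n}$ of \cite{JKU25}.

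Part (1) does not depend on our extension of the definition. Its proof uses only weights with $(\alpha_m|\xi)>0$, and on them only the projection onto $\ker e_m$ along $\ker f_m$. Taking $\la=k\de_1$, we see that the $k$-th tensor power of the natural module has no crystal lattice once $k\ge m+2$. Thus the question of \cite{BKK} has a negative answer in general.

In part (2) the crystal is an explicit subset of a tensor product of three ordinary crystals (Theorem \ref{thm:base}). It is connected if and only if $a_1=\dots=a_n=m$.

\subsection{Signature and Kac modules}
The proof of (2) cannot use tensor powers, by (1). It cannot use unitarity either, since the contravariant form is indefinite. We decompose $V(\la)$ under $\kk=\mf{so}_M$ and consider only the lowest and the highest $\gl_m$-component of each summand. On the weight spaces of these two subspaces the form turns out to be definite. We prove this by deforming the highest weight, as in the study of signatures for real groups \cite{Vo,Wa}, and then deforming $q$. For odd $M$ we take $q$ negative.

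Definiteness bounds the odd generators on each of the two subspaces in terms of their size on the other, and this yields the lattice. The basis is assembled from Kac modules over $\gl_{m|n}$ generated by vectors in these subspaces, whose crystal bases are known from \cite{BKK,K14}.

\subsection{Organization}
Section \ref{sec:prel} fixes notation and states the results we quote. Section \ref{sec:tensor} studies $f_m$ as a tensor operator for $\kk$. Theorem \ref{thm:main}(1) is proved in Section \ref{sec:non}. Sections \ref{sec:sign}, \ref{sec:lattice} and \ref{sec:base} treat the signature, the lattice and the basis, and together prove Theorem \ref{thm:main}(2).

\section{Preliminary}\label{sec:prel}

\subsection{Notations}
We use the following.
\begin{itemize}
\item[$\bullet$] $P=\bigoplus_{i=1}^m\Z\e_i\oplus\bigoplus_{j=1}^n\Z\de_j$, where the basis is orthogonal, $(\e_i|\e_i)=1$ and $(\de_j|\de_j)=-1$. We put $\e=\e_1+\dots+\e_m$.
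\item[$\bullet$] $\alpha_0=\e_m$ for $\mf b_{m|n}$ and $\alpha_0=\e_{m-1}+\e_m$ for $\mf d_{m|n}$. The other simple roots are $\alpha_{m-i}=\e_i-\e_{i+1}$, $\alpha_m=\de_n-\e_1$ and $\alpha_{m+n-j}=\de_j-\de_{j+1}$.
\item[$\bullet$] For $\xi=\sum\xi_i\e_i+\sum\xi'_j\de_j$, we put $h(\xi)=(\alpha_m|\xi)=-\xi_1-\xi'_n$ and $\deg\xi=-\sum_j\xi'_j$.
\item[$\bullet$] $\kk=\mf{so}_{2m+1}$ or $\mf{so}_{2m}$ is the subalgebra with simple roots $\alpha_0,\dots,\alpha_{m-1}$.
\item[$\bullet$] $\g_0=\kk\oplus\gl_n$, $\mf l=\gl_{m|n}$ and $\mf l_0=\gl_m\oplus\gl_n$ are obtained by omitting $\alpha_m$, $\alpha_0$, and both, respectively.
\item[$\bullet$] $w_0$ is the longest element of the Weyl group of $\kk$. The diagram automorphism $\theta$ acts as $-w_0$ on the $\e_i$ and fixes the $\de_j$.
\item[$\bullet$] $\Bbbk=\Q(v)$, $q=v^2$, and $A_0\subset\Bbbk$ is the local ring at $v=0$. A {\em unit} is a unit of $A_0$. On $\Bbbk$, $|\cdot|$ is the $v$-adic absolute value, so $|v|<1$.
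\end{itemize}
Our $q$ is the $q^{r_\g}$ of \cite{JKU25}, and the basis $\de_1,\dots,\de_{m+n}$ used there is our $-\e_m,\dots,-\e_1,-\de_n,\dots,-\de_1$.

\subsection{Quantum orthosymplectic superalgebra}
Put $\bq(\xi,\zeta)=q^{\sum\xi_i\zeta_i}(-q^{-1})^{\sum\xi'_j\zeta'_j}$. Let $q_i=q$ for $i\le m$ and $q_i=-q^{-1}$ for $i>m$, except that $q_0=v$ for $\mf b_{m|n}$. The Hopf algebra $\U=\U(\g)$ over $\Bbbk$ has generators $k_\xi,e_i,f_i$. With $k_i=k_{\alpha_i}$, they satisfy
\[
k_\xi e_ik_{-\xi}=\bq(\xi,\alpha_i)e_i,\quad k_\xi f_ik_{-\xi}=\bq(\xi,\alpha_i)^{-1}f_i,\quad
e_if_j-f_je_i=\de_{ij}\frac{k_i-k_i^{-1}}{q_i-q_i^{-1}}
\]
and the Serre relations of \cite[Section 2.2]{JKU25}. The comultiplication is given by $\Delta e_i=1\ot e_i+e_i\ot k_i^{-1}$ and $\Delta f_i=f_i\ot1+k_i\ot f_i$. We abbreviate
\[
e=e_m,\quad f=f_m,\quad k=k_m .
\]
Then $e^2=f^2=0$, and $k$ anticommutes with $e$ and $f$. On a weight space of weight $\xi$, $k$ acts by $\pm q^{h(\xi)}$. Modules over $\U$ and its subalgebras are finite-dimensional weight modules.

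Let $\eta$ be the anti-involution fixing $k_\xi$ with $\eta(f_i)=q_i^{-1}k_ie_i$. A symmetric bilinear form is {\em contravariant} if $(ux,y)=(x,\eta(u)y)$. We write $\varphi^*$ for the adjoint of an operator $\varphi$. Thus $f^*=q^{-1}ke$, and
\begin{equation}\label{eq:cliff}
f^*f+ff^*=\frac{1-q^{2h}}{1-q^2}.
\end{equation}

Let $\omega$ be the involution with $\omega(k_\xi)=k_{-\theta\xi}$, $\omega(f_i)=e_{\theta i}$ $(i\ne m)$ and $\omega(f)=q^{-1}e$. For the twisted modules we have $(Y\ot Z)^\omega=Z^\omega\ot Y^\omega$. Twisting changes the sign of $h$. It multiplies a contravariant form by $(-1)^{\deg}$, and it preserves the isomorphism class of a $\U(\kk)$-module.

\subsection{Crystal bases}
For $i\neq m$, let $\te_i,\tf_i$ be the lower $(i<m)$ or upper $(i>m)$ crystal operators, as in \cite[Section 3.1]{JKU25}. On a weight space we put
\[
(\te_m,\tf_m)=\begin{cases}(q^{-1}ke,\ f)&\text{if $h\ge0$},\\ (q^{-1}e,\ k^{-1}f)&\text{if $h<0$}.\end{cases}
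\]
The first line is the definition of \cite{BKK}, and the second is its image under $\omega$.

\begin{df}\label{df:base}{\rm
A {\em crystal lattice} of a $\U$-module is a weight-graded $A_0$-lattice $L$ stable under all $\te_i,\tf_i$. A {\em crystal base} is a crystal lattice $L$ together with a signed basis $B$ of $\bar L=L/vL$, consisting of weight vectors, such that
\[
\te_i\bb,\ \tf_i\bb\in B\cup\{0\},\qquad \tf_i\bb=\bb'\iff\te_i\bb'=\bb\qquad(\bb,\bb'\in B)
\]
whenever $i\ne m$ or $h({\rm wt}\,\bb)\ne0$.}
\end{df}

There can be no $m$-arrow where $h=0$, since $\tf_m\te_m\tf_m=0$ there by \eqref{eq:cliff}. In \cite{BKK}, $e$ and $f$ are required to vanish on such weight spaces.

We use the following facts on $\U(\kk)$, $\U(\g_0)$ and $\U(\mf l_0)$ \cite{Kas,BKK}.
\begin{itemize}
\item[$\bullet$] An irreducible module has a crystal base, unique up to a scalar. It is orthonormal modulo $v$ for a contravariant form.
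\item[$\bullet$] Every crystal lattice or crystal base is a direct sum of those of irreducible modules. In particular, isotypic projections preserve crystal lattices.
\item[$\bullet$] Tensor products and $\omega$-twists of crystal bases are crystal bases.
\end{itemize}
A lattice $L$ defines a norm $\|x\|=\min\{|c|:x\in cL\}$, and hence norms of operators. The symbol $\equiv$ denotes congruence modulo $v$. An operator is {\em monomial} if it preserves the lattices and induces a map $B\to B'\cup\{0\}$ which is injective on the elements not sent to $0$.

\subsection{Kac modules}
Let $\mc A=\bigoplus_r\mc A_r$ be the subalgebra of $\U$ generated by $\mc A_1={\rm ad}(\U(\g_0))f$. By the Serre relations, $\mc A_1$ is the irreducible $\U(\g_0)$-module of highest weight $\e_1-\de_n$. The multiplication of $\mc A$ is $\U(\g_0)$-linear, and so is the action $\mc A\ot F\to F$ on a $\U$-module $F$.

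The weights of $\mc A_r$ satisfy $(\e|\xi)\le r$. Let $\K_r$ be the part where equality holds. Then $\K=\bigoplus\K_r$ is the subalgebra generated by ${\rm ad}(\U(\mf l_0))f$. The Kac module over $\U(\mf l)$ induced from a $\U(\mf l_0)$-module $Y$ is $\K\ot Y$.

\begin{prop}[\cite{BKK,K14}]\label{prop:Kac}\mbox{}
\begin{itemize}
\item[(1)] We have ${\rm ch}\,\K=\prod_{i,j}(1+e^{\e_i-\de_j})$, and $\K$ has a $\U(\mf l_0)$-crystal base $(\ms L(\K),\ms B(\K))$ for which left multiplication by $f$ is monomial. Each element of $\ms B(\K)$ either has a non-zero image or is an image, and not both.
\item[(2)] Let $Y$ have a crystal lattice $L_Y$ and a contravariant form with $(L_Y,L_Y)\subset A_0$. Suppose that $h>0$ on all weights of $\K\ot Y$. Then $\ms L(\K)\ot L_Y$ is the lattice generated from $L_Y$ by $\te_i,\tf_i$ $(i\ne0)$. The induced contravariant form on it is congruent to the product form, with $\ms B(\K)$ orthonormal.
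\end{itemize}
\end{prop}

See \cite[Section 4.1]{JKU25} for these results in the present conventions. In (2), the hypothesis implies that each Kac module occurring is, up to a one-dimensional twist, an irreducible polynomial module. By \cite{K14} its crystal base is that of \cite{BKK}, which is connected and polarizable.

\subsection{Specialization}\label{subsec:spec}
A vector of $V(\la)$ is {\em rational} if it lies in the $\Q(q)$-span of the monomials in the $f_i$ applied to a fixed highest weight vector. The contravariant form takes values in $\Q(q)$ on rational vectors.

The $\Q[q^{\pm1}]$-span of these monomials is stable under $e_i'=\frac{q_i-q_i^{-1}}{q-q^{-1}}e_i$. It specializes to a highest weight module $V(\la)_z$ at any real $q=z\neq0$. The form for which $f_i$ is adjoint to $e_i'$ also specializes. On each weight space of $V(\la)$ this form is proportional to the contravariant form.

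At $z=\pm1$, multiply the generators by suitable signs depending on the weight. They become the Chevalley generators of the Lie superalgebra with the same simple roots in which $\alpha_i$ is odd exactly when $\bq(\alpha_i,\alpha_i)=-1$. The form becomes a Shapovalov form up to a sign on each weight space. For $z=1$ this gives the usual classical limit, a highest weight $\g$-module. For $z=-1$ and $\g=\mf b_{m|n}$ the superalgebra is $\osp_{2n+1|2m}$ (cf.~\cite{XZ}).

\begin{prop}[\cite{Kac,Ya}]\label{prop:typ}
Suppose that $V(\la)$ is finite-dimensional and $\la$ is typical. Then $V(\la)_z$ is irreducible for every real $z\ne0$.
\end{prop}

Indeed, the character of the irreducible quotient of $V(\la)_z$ is given by the Weyl--Kac formula. This is \cite{Kac} for $z=\pm1$ and \cite[Theorem 1.1]{Ya} otherwise. The formula does not depend on $z$, and $V(\la)_z$ is irreducible for transcendental $z$.

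\section{The odd generator as a tensor operator}\label{sec:tensor}

\subsection{Levels}
Let $W(\mu)$ be the irreducible $\U(\kk)$-module with highest weight vector $u_\mu$ of weight $\mu$. Its {\em level} is $\ell=(\e|\theta\mu)$. Its weights satisfy $(\e|\xi)\ge-\ell$, and its {\em low part} is the irreducible $\gl_m$-submodule on which equality holds. For any $\U(\kk)$-module $Z$, let $Z^\low$ be the sum of the low parts of its irreducible summands. Put $Z^\high=(Z^\omega)^\low$.

\begin{lem}\label{lem:low}
Let $Y,Z$ be $\U(\kk)$-modules with crystal bases. Suppose that all summands of $Z$ have level $\ell$ and that $(\e|\xi)\le r$ on the weights of $Y$. Let $Y'$ be the part of $Y$ where $(\e|\xi)=r$.

Then all summands of $Y\ot Z$ have level at least $\ell-r$. The low parts of those of level $\ell-r$ have as crystal a union of $\gl_m$-components of $\ms B(Y')\ot\ms B(Z^\low)$. All components occur if all $\e$-coordinates of the weights of $Y'\ot Z^\low$ are negative.
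\end{lem}
\pf The lowest weight elements are the $\bb\ot\bb'$ with $\bb'$ lowest and $\varphi_i(\bb)\le\varepsilon_i(\bb')$ for all $i<m$. The level of the corresponding summand is $\ell-(\e|{\rm wt}\,\bb)$. If $\bb\in\ms B(Y')$, then $\varepsilon_0(\bb)=0$. So the condition for $i=0$ says that $(\alpha_0|{\rm wt}(\bb\ot\bb'))\le0$. \qed\medskip

Let $F=\bigoplus_\mu W(\mu)\ot M_\mu$ be a $\U$-module. Since ${\rm ad}(\U(\kk))f\cong W(\e_1)$ and $W(\e_1)\ot W(\mu)$ is multiplicity-free, we have
\begin{equation}\label{eq:WE}
f=\sum_{\mu,\mu'}c_{\mu'\mu}\ot\phi_{\mu'\mu},\qquad c_{\mu'\mu}(x)=\pi_{\mu'}(u_{\e_1}\ot x).
\end{equation}
Here $\pi_{\mu'}:W(\e_1)\ot W(\mu)\to W(\mu')$ is the projection compatible with crystal bases, so $c_{\mu'\mu}$ is monomial. We have $\mu'=\mu\pm\e_i$, or $\mu'=\mu$ when $\g=\mf b_{m|n}$ and $\mu_m>0$.

Every $\gl_m$-highest element of $\ms B(W(\e_1)')\ot\ms B(W(\mu)^\low)$ has first factor $u_{\e_1}$. Hence Lemma \ref{lem:low} gives
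\begin{equation}\label{eq:attain}
\text{if $\mu'$ has lower level than $\mu$, then $c_{\mu'\mu}$ has norm $1$ on $W(\mu)^\low$.}
\end{equation}

\subsection{Matrix coefficients on a face}
Let $T_w$ denote Lusztig's symmetries $T'_{w,1}$ \cite[Chapters 5, 37 and 40]{Lu}.

For $\mf b_{m|n}$, let $w$ be the cycle $\e_1\mapsto\e_2\mapsto\dots\mapsto\e_m\mapsto\e_1$, and put
\[
u_r=T_w(f_0^{(r)}u_\mu)\in W(\mu)\qquad(0\le r\le2\mu_m).
\]
Its weight is $(\mu_m-r,\mu_1,\dots,\mu_{m-1})$.

For $\mf d_{m|n}$, let $w$ be the cycle $\e_1\mapsto\dots\mapsto\e_{m-1}\mapsto\e_1$, and put
\[
u_{r,s}=T_w(f_0^{(r)}f_1^{(s)}u_\mu)\qquad(0\le r\le\mu_{m-1}+\mu_m,\ \ 0\le s\le\mu_{m-1}-\mu_m).
\]
Its weight is $(\mu_{m-1}-r-s,\mu_1,\dots,\mu_{m-2},\mu_m-r+s)$.

In both cases $T_w$ acts by a product of maximal divided powers of the $f_i$. So these vectors have norm $1$, and each spans its weight space.

\begin{lem}\label{lem:face}
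Up to a constant depending only on $(\mu',\mu)$, and up to units, $c_{\mu'\mu}$ acts as follows:
\[
\begin{array}{llll}
\mf b_{m|n}: & u_r\mapsto v^{r-1}u_{r-1}\quad(\mu'=\mu), && u_r\mapsto q^ru_r\quad(\mu'=\mu+\e_m),\\[2pt]
\mf d_{m|n}: & u_{r,s}\mapsto q^su_{r-1,s}\quad(\mu'=\mu-\e_m), && u_{r,s}\mapsto q^ru_{r,s-1}\quad(\mu'=\mu+\e_m).
\end{array}
\]
A vector with a negative index is zero.
\end{lem}
\pf The map $c_{\mu'\mu}$ commutes with $\U(\kk)^+$. This algebra contains $T_w(e_0)$, and for $\mf d_{m|n}$ also $T_w(e_1)$. Let $Q=v$ for $\mf b_{m|n}$ and $Q=q$ for $\mf d_{m|n}$. On a string $0\le r\le p$ such an element acts by $u_r\mapsto[p-r+1]_Qu_{r-1}$.

Suppose that $u_r$ is sent to $C_ru_{r-\kappa}$ in a string of length $p'$. Then
\[
C_r[p'-r+\kappa+1]_Q=C_{r-1}[p-r+1]_Q\qquad(r>\kappa),
\]
so $|C_r|=|Q|^{p'+\kappa-p}|C_{r-1}|$. The pairs $(p'-p,\kappa)$ are $(0,1)$ and $(2,0)$ for $\mf b_{m|n}$, and $(-1,1)$ and $(1,0)$ for $\mf d_{m|n}$. \qed\medskip

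For $\mf b_{m|n}$ we also need to know that $c_{\mu\mu}$ attains its norm on the face.

\begin{lem}\label{lem:zero}
Let $\g=\mf b_{m|n}$ and $\mu_m\ge1$. On the sum of the weight spaces of $W(\mu)$ with $\xi_1=\mu_m-r$, the norm of $c_{\mu\mu}$ is at most $|v|^{r-1}$. If $1\le r\le2\mu_m$, this value is attained on $u_r$.
\end{lem}
\pf Let $S=W(\e/2)$ be the spin module and $\nu=\mu-\e/2$. Regard $W(\mu)$ as the Cartan component of $S\ot W(\nu)$, with projection $\pi$. Let $\Gamma=c_{\e/2,\e/2}$, and let $S^\pm$ be the part of $S$ with $\xi_1=\pm\frac12$. By the tensor product rule, $\Gamma$ kills $S^+$ and maps the lattice of $S^-$ onto that of $S^+$.

The restriction of $\pi(\Gamma\ot1)$ to $W(\mu)$ is a multiple of $c_{\mu\mu}$. It preserves the lattice and sends $u_1=u_1\ot u_0+v\,u_0\ot u_1$ to a unit multiple of $u_0$. So it is a unit multiple of $c_{\mu\mu}$. Lemma \ref{lem:face} now gives $\|c_{\mu\mu}u_r\|=|v|^{r-1}$.

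It remains to bound $\pi$ on $S^+\ot W_t$, where $W_t\subset W(\nu)$ is the part with $\xi_1=t=\nu_m-r+1$. Adjoin $q^{1/4}$, and let $R$ be the braiding such that $R(x\ot y)$ equals $q^{-({\rm wt}\,x|{\rm wt}\,y)}y\ot x$ plus terms in which $x$ is raised.

On a summand $W(\tau)$ of $W(\alpha)\ot W(\beta)$, the map $R$ is $q^{(C_\alpha+C_\beta-C_\tau)/2}$ times an isomorphism of crystal lattices \cite{KT}, where $C_\tau=(\tau|\tau+2\rho_\kk)$. Hence $\|R\|=|q|^{-(\alpha|\beta)}$.

We have $\pi=v^{\nu_1+\dots+\nu_m}\pi'R$, where $\pi'$ is the Cartan projection of $W(\nu)\ot S$. On $S^+\ot W_t$ we have $R=v^{-t}R'$, where $R'$ is the braiding for $\mf{so}_{2m-1}$. Any $m-1$ coordinates of a weight of $W(\nu)$ have sum at most $\nu_1+\dots+\nu_{m-1}$, so $\|R'\|\le|v|^{-\nu_1-\dots-\nu_{m-1}}$. Thus $\pi$ has norm at most $|v|^{\nu_m-t}=|v|^{r-1}$ on $S^+\ot W_t$. \qed

\section{Modules without crystal lattices}\label{sec:non}

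Where $h>0$, the operator $\te_m\tf_m=f^*f$ is a unit multiple of the projection onto $\ker e$ along $\ker f$. So the following implies Theorem \ref{thm:main}(1).

\begin{thm}\label{thm:non}
If $a_1>|b_m|+m+1$, then no $\U(\kk)$-crystal lattice of $V(\la)$, graded by $P$, is stable under $f^*f$ on all weight spaces with $h>0$.
\end{thm}
\pf The existence of such a lattice passes to subquotients. The $\U(\gl_n)$-module generated by the highest weight vector contains a vector with $\de_n$-coordinate $a_1$, and this vector is killed by $e_0,\dots,e_m$. So we may assume that $n=1$. By the diagram automorphism we may also assume that $b_m\ge0$. Put
\[
F=V(\la),\qquad \mu=\sum_i(b_i+1)\e_i,\qquad j=\mu_m,\qquad d=a_1-m.
\]
Then $d>j\ge1$. Suppose that $L$ is a lattice as in the statement.

Apply the odd reflections in $\de_1-\e_1,\dots,\de_1-\e_m$ to the classical limit of $F$. At each step the root is not orthogonal to the current highest weight. So the classical limit is a highest weight module of highest weight $\mu+d\de_1$ for the order $\e_1,\dots,\e_m,\de_1$. This has two consequences.
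\begin{itemize}
\item[(a)] The $\e$-part of every weight of $F$ is lexicographically at most $\mu$. The same holds after applying an element of the Weyl group of $\kk$.
\item[(b)] The largest degree in $M_\mu$ is $d$, and it occurs with multiplicity one. Indeed, $M_\mu$ has the character of the irreducible module of highest weight $d\de_1$ over $\osp_{1|2}$ or $\mf{sp}_2$.
\end{itemize}
Let $y$ span the part of degree $d$ of $M_\mu$. Then $(y,y)\ne0$.\smallskip

{\it Case 1}. Suppose that $\g=\mf b_{m|1}$. Put $x_r=u_r\ot y$ for $r=0,1$. By (a) and (b), $fx_r=0$. Since $h=d-j+r>0$, \eqref{eq:cliff} shows that $(f^*x_r,f^*x_r)/(y,y)$ is a unit.

By (a), $f^*x_r$ has components only of the types $\mu$ and $\mu-\e_m$. For $r=0$, let $\tau$ and $\tau'$ be their contributions to this unit. By Lemma \ref{lem:face}, their contributions for $r=1$ have absolute values at most $|q\tau|$ and $|q^2\tau'|$. If $|\tau|\le1$, then also $|\tau'|\le1$, and the sum for $r=1$ is not a unit. Hence $|\tau|>1$.

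Let ${\rm pr}$ be the projection onto the type $\mu$, and put $x={\rm pr}f^*x_0$. The weight space of $x_0$ is one-dimensional, so $fx$ is a unit multiple of $\tau x_0$. Thus $x$ is an eigenvector of ${\rm pr}\,f^*f$ with eigenvalue outside $A_0$. But $h({\rm wt}\,x)=d-j>0$, so this operator preserves $L$ on the weight space of $x$. This is a contradiction.\smallskip

{\it Case 2}. Suppose that $\g=\mf d_{m|1}$. Put $\mu(i)=(\mu_1,\dots,\mu_{m-1},i)$, and let $M_{i,s}$ be the part of degree $s$ of $M_{\mu(i)}$. In $W(\mu(i))$ put $u^+=u_{0,\mu_{m-1}-i}$ and $u^-=u_{\mu_{m-1}+i,0}$. By (a), $u^\pm\ot M_{i,s}$ is a full weight space of $F$, on which $h=s\mp i$. Define $\varphi:M_{i,s}\to M_{i-1,s+1}$ and $\psi:M_{i,s}\to M_{i-1,s-1}$ by
\[
f(u^-\ot x)=u^-\ot\varphi x,\qquad f^*(u^+\ot x)=u^+\ot\psi x.
\]
By (a) we have $f^*(u^-\ot y)=0$, and by (b) we have $f(u^+\ot\varphi y)=0$. Both vectors have $h>0$. Using \eqref{eq:cliff} twice, we find that $(\psi\varphi y,\psi\varphi y)/(y,y)$ is a unit.

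By \eqref{eq:cliff}, the vector $(f^*f+ff^*)(u_{1,0}\ot y)$ has no component of type $\mu(j-2)$. Both terms reach this type through $\mu(j-1)$. By Lemma \ref{lem:face} they do so, up to units, by the steps
\[
u_{1,0}\ot y\mapsto u_{0,0}\ot\varphi y\mapsto u_{0,1}\ot\psi\varphi y,\qquad
u_{1,0}\ot y\mapsto q\,u_{1,1}\ot\psi y\mapsto q^2u_{0,1}\ot\varphi\psi y .
\]
Hence $\tau=(\varphi\psi y,\varphi\psi y)/(y,y)$ has absolute value $|q|^{-4}$.

On $u^-\ot M_{j-1,d-1}$ and $u^+\ot M_{j-1,d-1}$ we have $h=d+j-2>0$ and $h=d-j>0$, respectively. Up to units, $f^*f$ acts on these spaces by $\varphi^*\varphi$ and $\psi\psi^*$. So both operators preserve the lattice in $M_{j-1,d-1}$ determined by $L$. But $\psi\psi^*\varphi^*\varphi(\psi y)=\tau\,\psi y$, a contradiction. \qed

\section{Signature of the contravariant form}\label{sec:sign}

From now on we assume that $|b_m|\ge a_1+n$. By the diagram automorphism we may assume that $b_m>0$ and work with
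\[
F=V(\theta\la).
\]
Let $N$ be the largest level in $F$, and let $T\subset F$ be the sum of the summands of level $N$. Let $\mf s=\mf{so}_{2n+1}$ for $\mf b_{m|n}$, and $\mf s=\mf{sp}_{2n}$ for $\mf d_{m|n}$. Order the field $\Q(q)$ by making $q$ a negative infinitesimal for $\mf b_{m|n}$ and a positive one for $\mf d_{m|n}$.

\begin{prop}\label{prop:sign}\mbox{}
\begin{itemize}
\item[(1)] We have $T=W(\theta\nu)\ot M$, where $\nu=\sum(b_i+n)\e_i$ and $M$ has the character of the irreducible $\mf s$-module of highest weight $\sum(a_j-m)\de_j$. Moreover,
\[
{\rm ch}\,F^\low={\rm ch}\,T^\low\prod_{i,j}(1+e^{\e_i-\de_j})(1+e^{\e_i+\de_j}).
\]
\item[(2)] Every weight of $F^\low$ satisfies $\xi_i+|\xi'_j|<0$ for all $i,j$. In particular, $h>0$ on $F^\low$ and $h<0$ on $F^\high$.
\item[(3)] The contravariant form is definite on the rational vectors of each weight space of $F^\low$ and of $F^\high$.
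\end{itemize}
\end{prop}
\pf Put $z_0=-1$ for $\mf b_{m|n}$ and $z_0=1$ for $\mf d_{m|n}$. Let $\g'$ be the real Lie superalgebra obtained at $z_0$ in Section \ref{subsec:spec}. Let $\kk'=\osp_{1|2m}$ or $\mf{so}_{2m}$ be its subalgebra corresponding to $\kk$. Let $V'$ be the irreducible quotient of $V(\la)_{z_0}$.\smallskip

{\it Step 1}. We pass by odd reflections to the order $\e_1,\dots,\e_m,\de_1,\dots,\de_n$. All weights of $V'$ satisfy $|\xi'_j|\le a_1$, and the successive highest weights satisfy $\xi_i\ge b_m>a_1$. So none of them is orthogonal to a root $\de_j-\e_i$, and the new highest weight is
\[
\la'=\nu+\sum_j(a_j-m)\de_j.
\]
In particular $a_n\ge m$. Put $\varsigma=\frac12$ for $\mf b_{m|n}$ and $\varsigma=0$ for $\mf d_{m|n}$. The coordinates of $\la'+\rho'=\la+\rho$ are
\[
b_i+m-i+\varsigma\qquad\text{and}\qquad a_j-m+n-j+1-\varsigma .
\]
They are positive, and each of the first kind exceeds each of the second kind. So $\la'+t\e$ is typical for all real $t\ge0$.\smallskip

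{\it Step 2}. Grade $\g'=\mf n^-\oplus\mf m\oplus\mf n$ by the sign of $(\e|\,\cdot\,)$. Then $\mf m=\gl_m\oplus\mf s$ is purely even. Let $E_t$ be the irreducible $\mf m$-module of highest weight $\la'+t\e$, and let $\mc M_t=U(\mf n^-)\ot E_t$ be the generalized Verma module. Let $\Lambda$ be the exterior algebra on the roots $-\e_i\pm\de_j$. These are the roots of $\mf n^-$ outside $\kk'$.

Over $\kk'$, the module $\mc M_t$ is filtered by generalized Verma modules of highest weights $\mu+t\e$, where $\mu$ runs over the $\gl_m$-types of $\Lambda\ot E_0$. Here $\mu_m\ge b_m-n>0$. So distinct $\mu$ give distinct central characters, and the filtration splits.

Let $H_t$ be the sum of the generating $\gl_m$-submodules. It has the character of $\Lambda\ot E_t$. It depends continuously on $t\ge0$, because the central characters remain distinct. We have an orthogonal decomposition
\begin{equation}\label{eq:H}
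\mc M_t=H_t\oplus(\mf n^-\cap\kk')\mc M_t .
\end{equation}

Let $\la''$ be the highest weight of a composition factor of the radical of $\mc M_t$. By typicality, $\la''+\rho'$ is conjugate to $\la'+t\e+\rho'$ under the Weyl group of $\g'$ \cite{Kac}. Since $\la''\ne\la'+t\e$ and $\la''$ is $\mf m$-dominant, some $\e$-coordinate has changed sign. Therefore $\la''_m\le n-b_m<0$.

It follows that the highest weight of every $\gl_m$-type in the radical has negative last coordinate. So the radical does not meet $H_t$, and by \eqref{eq:H} the Shapovalov form is non-degenerate on $H_t$ for all $t\ge0$. In particular, $H_0$ maps isomorphically onto the sum of the highest $\gl_m$-components of the $\kk'$-summands of $V'$.

By Proposition \ref{prop:typ}, $V'=V(\la)_{z_0}$. Twisting by $\theta$ and applying $w_0$ changes the signs of all $\e$-coordinates, and (1) follows.

On $T^\low$ we have $\xi_i+|\xi'_j|\le-(b_m+n)+a_1-m$. The product in (1) increases $\xi_i\pm\xi'_j$ by at most $2n+m-1$. The total is at most $a_1+n-b_m-1<0$, which proves (2).\smallskip

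{\it Step 3}. Two anti-involutions of $\g'$ fixing the Cartan subalgebra pointwise give forms which are proportional on each weight space. So we may choose one for which the finite-dimensional irreducible $\mf m$-modules have definite forms.

Take a PBW basis of $\mc M_t$ with the root vectors of $\kk'$ on the left, and divide each monomial with $s$ factors by $t^{s/2}$. As $t\to\infty$, the rescaled root vectors of $\mf n^-$ and $\mf n$ satisfy the canonical commutation or anticommutation relations. Hence the Gram matrix of each weight space tends to a non-degenerate matrix in which distinct monomials are orthogonal.

By \eqref{eq:H}, the form on $H_t$ tends to the limit form on $\Lambda\ot E_0$. The generators of $\Lambda$ lie in one irreducible $\mf m$-module, so they all contribute the same sign. Their number is determined by the weight. Thus the form is definite on each weight space of $H_t$ for large $t$, and then for $t=0$ by Step 2.

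By the first sentence of this step, definiteness is preserved by a lift of $w_0$. This proves the analogue of (3) for $F_{z_0}$.\smallskip

{\it Step 4}. Let $z$ move from $z_0$ towards $0$. By Proposition \ref{prop:typ}, the form on $F_z$ stays non-degenerate. The module $F_z$ is semisimple over the specialization of $\U(\kk)$, with multiplicities independent of $z$. So the form stays non-degenerate on $F_z^\low$, whose weight spaces have constant dimension.

The space $F_z^\low$ is the common kernel of the operators $f_0u$, where $u$ runs over the monomials in $f_1,\dots,f_{m-1}$. Hence it varies continuously, and the form stays definite on its weight spaces. The same applies to $F_z^\high$. Definiteness for all such $z$ near $0$ is (3). \qed

\section{Crystal lattice of $V(\la)$}\label{sec:lattice}

Decompose $F$ into pairwise orthogonal irreducible $\U(\g_0)$-modules with rational highest weight vectors. Multiply each of these vectors $u$ by a power of $v$ so that $(u,u)$ is a unit. Let $L$ be the direct sum of the crystal lattices they generate. We give $T$ the crystal base they generate.

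The lattice $L$ is self-dual, so $\|\varphi^*\|=\|\varphi\|$ for every operator $\varphi$. It is spanned by rational vectors multiplied by powers of $v$. Indeed, for $i\ne m$ the $\mf{sl}_2$-isotypic projections are rational, and on each weight space of an isotypic component $\tf_i$ is a rational map times a power of $v$.

\begin{lem}\label{lem:Cstar}
Let $\varphi$ be a rational linear map between two weight spaces of $F^\low$, or of $F^\high$. Then $\|\varphi^*\varphi\|=\|\varphi\|^2$ and $\|\varphi\varphi^*\varphi\|=\|\varphi\|^3$.
\end{lem}
\pf Let $x\neq0$ be a rational vector in such a weight space. By self-duality there is a rational $y\neq0$ in it with $|(x,y)|=\|x\|\|y\|$. Proposition \ref{prop:sign}(3) and the Cauchy--Schwarz inequality give $|(x,y)|^2\le|(x,x)|\,|(y,y)|$. Hence $|(x,x)|=\|x\|^2$.

The norm of $\varphi$ is attained on a rational vector, so the first equality follows. Applying it twice gives $\|(\varphi^*\varphi)^2\|=\|\varphi\|^4$, which implies the second. \qed\medskip

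Write
\[
f=f^-+f^0+f^+,\qquad q^{-1}e=e^-+e^0+e^+,
\]
where the terms change the level by $-1$, $0$ and $1$. Then $(f^\pm)^*=ke^\mp$ and $(f^0)^*=ke^0$. Put
\[
\sF=f^-,\qquad\sE=e^- .
\]
By weight considerations, $\sF$ and $\sF^*$ preserve $F^\low$, and $f^*=\sF^*$ on $F^\low$. Twisting by $\omega$ exchanges $\sF$ with $\sE$ and $F^\low$ with $F^\high$. It preserves the conclusions of Proposition \ref{prop:sign}.

\begin{prop}\label{prop:lattice}
The lattice $L$ is a crystal lattice of $F$, and it is stable under $\sF$ and $\sE$. Moreover,
\[
(\tf_m,\te_m)\equiv(\sF,\sF^*)\quad\text{if $h>0$},\qquad(\te_m,\tf_m)\equiv(\sE,-\sE^*)\quad\text{if $h<0$}.
\]
\end{prop}
\pf Let $\alpha=\|\sF\|$ and $\beta=\|\sE\|$. Let $\gamma$ be the norm of $f^0$ on the sum of the weight spaces with $h=0$; it is zero for $\mf d_{m|n}$. We claim that on each weight space
\begin{equation}\label{eq:est}
\|f^+\|\le|q|^h\beta,\quad\|e^+\|\le|q|^{-h}\alpha,\quad\|f^0\|\le|v|^h\gamma,\quad\|e^0\|\le|v|^{-h}\gamma .
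\end{equation}
The first two follow by taking adjoints, and the fourth follows in the same way from the third.

For the third, fix a type $\mu$ and the $\de$-coordinates $\xi'_j$. Proposition \ref{prop:sign}(2) gives $|\xi'_n|<\mu_m$. So $r_0=\mu_m+\xi'_n$ lies in $[1,2\mu_m]$, and $\xi_1=\mu_m-(r_0+h)$. By Lemma \ref{lem:zero}, the norm of $f^0=c_{\mu\mu}\ot\phi_{\mu\mu}$ there is at most $|v|^{r_0-1+h}\|\phi_{\mu\mu}\|$, with equality for $h=0$. This proves \eqref{eq:est}.

Next we show that
\begin{equation}\label{eq:gamma}
\gamma\le\max(\alpha,\beta).
\end{equation}
Choose $\mu$ and $\xi'_j$ for which $\gamma$ is attained. Identify $M_\mu$ with a space of lowest weight vectors in $F^\low$. Then $\phi_{\mu\mu}$ is a multiple of a rational map. Evaluating on $u_{r_0}\ot M_\mu$ and using Lemma \ref{lem:Cstar}, we get $\|f^0(f^0)^*f^0\|=\gamma^3$ at $h=0$.

On the other hand, $ff^*f=0$ at $h=0$ by \eqref{eq:cliff}. If \eqref{eq:gamma} were false, all other terms in the expansion of $ff^*f$ would have norm less than $\gamma^3$. This is impossible.

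By \eqref{eq:WE} and \eqref{eq:attain}, $\alpha$ is the norm of the restriction $\varphi$ of $\sF$ to some weight space of $F^\low$. There $h\ge1$, and \eqref{eq:cliff} gives $f^*ff^*=cf^*$ with $c$ a unit. Restrict this equality to $F^\low$ and project it to $F^\low$. The low part of a weight space has a single level, so the mixed terms drop out, and we obtain
\[
\varphi^*\varphi\varphi^*=\bigl(c-(f^0)^*f^0-(f^+)^*f^+\bigr)\varphi^* .
\]
Lemma \ref{lem:Cstar} and \eqref{eq:est} now give $\alpha\le\max(1,|v|\gamma,|q|\beta)$. Twisting by $\omega$ gives $\beta\le\max(1,|v|\gamma,|q|\alpha)$. Together with \eqref{eq:gamma}, these force $\alpha,\beta,\gamma\le1$. The proposition follows from \eqref{eq:est}. \qed

\section{Crystal base of $V(\la)$}\label{sec:base}

\subsection{The crystal}
Let $\hK=\bigoplus\hK_r$ be the $\U(\g_0)$-submodule of $\mc A$ generated by $\K$. Since $e_0$ kills $\K$, the module $\hK$ is obtained from $\K$ by replacing each irreducible $\gl_m$-summand with the $\U(\kk)$-module of the same highest weight. The crystal base of $\K$ extends to a crystal base $(\ms L(\hK),\ms B(\hK))$. We give $\hK$ a contravariant form for which this base is orthonormal modulo $v$.

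Let $\mathtt f$ be left multiplication by $f$ on $\hK$, followed by the isotypic projection $\mc A\to\hK$.

\begin{lem}
The operator $\mathtt f$ is monomial.
\end{lem}
\pf As in \eqref{eq:WE}, $\mathtt f=\sum c_{\mu'\mu}\ot\phi_{\mu'\mu}$, now with $\mu'=\mu+\e_i$. For fixed $\mu$, the maps induced by the $c_{\mu'\mu}$ on the crystal have disjoint supports. Each $c_{\mu'\mu}$ sends some element of the highest $\gl_m$-component of $W(\mu)$ to $u_{\mu'}$.

Since $f$ is monomial on $\K$, the $\phi_{\mu'\mu}$ are therefore monomial, and for fixed $\mu'$ their images are disjoint. The lemma follows. \qed\medskip

Let $T=\bigoplus_\sigma T_\sigma$ be the decomposition by degree. By Lemma \ref{lem:low} and its $\omega$-twist, all summands of $\mc A_r\ot T_\sigma\ot\mc A_s^\omega$ have level at least $N-r-s$. Let $\X_{r,s,\sigma}$ be the sum of those of level exactly $N-r-s$. It lies in $\hK_r\ot T_\sigma\ot\hK_s^\omega$. Put
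\[
\X_\sigma=\bigoplus_{r,s}\X_{r,s,\sigma},\qquad\X=\bigoplus_\sigma\X_\sigma,\qquad Z_\sigma=\bigoplus_s\X_{0,s,\sigma}.
\]
The $\U(\g_0)$-module $\X$ inherits a crystal base, with
\[
\ms B(\X)\subset\ms B(\hK)\ot\ms B(T)\ot\ms B(\hK)^\omega .
\]
Let $\bff$ and $\bfe$ be the operators $\mathtt f\ot1\ot1$ and $1\ot1\ot\mathtt f$, each followed by the projection to $\X$. They are monomial. The following implies Theorem \ref{thm:main}(2).

\begin{thm}\label{thm:base}
The module $F$ has a crystal base $(L,B)$ with $B\cong\ms B(\X)$ as a $\g_0$-crystal. Under this identification, $\tf_m=\bff$ where $h>0$ and $\te_m=\bfe$ where $h<0$. The connected components of the crystal correspond to the irreducible $\gl_n$-summands of the $\mf s$-module of highest weight $\sum(a_j-m)\de_j$.
\end{thm}

\begin{ex}{\rm
Let $\g=\mf d_{2|1}$ and $\la=2\de_1+3\e_1+3\e_2$. Then $T=W(4,4)$ and $\hK=W(0,0)\oplus W(1,0)\oplus W(1,1)$. The highest weights in $\X_{r,s,0}$ are
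\[
\begin{array}{c|ccc}
 & s=0&s=1&s=2\\\hline
r=0&(4,4)&(4,3)&(3,3)\\
r=1&(4,3)&(4,2),\ (3,3)&(3,2)\\
r=2&(3,3)&(3,2)&(2,2)
\end{array}
\]
We obtain a connected crystal with $112$ vertices. Its odd arrows go down the table where $h>0$ and to the left where $h<0$.}
\end{ex}

\subsection{Comparison of $\X$ and $F$}
Apply Lemma \ref{lem:low} and its twist. Their hypothesis on weights holds by Proposition \ref{prop:sign}(1) and (2). We get
\begin{equation}\label{eq:parts}
\ms B(Z_\sigma^\high)=\ms B(T_\sigma^\high)\ot\ms B(\K)^\omega,\qquad\ms B(\X_\sigma^\low)=\ms B(\K)\ot\ms B(Z_\sigma^\low).
\end{equation}
Thus the projection $p:\K\ot Z_\sigma^\low\to\X_\sigma^\low$ is an isomorphism of lattices which is congruent to the identity. The same holds for $T_\sigma^\high\ot\K^\omega\to Z_\sigma^\high$. By Proposition \ref{prop:sign}(1), $\X^\low$ and $F^\low$ have the same character. Hence
\begin{equation}\label{eq:char}
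\X\cong F\quad\text{as $\U(\g_0)$-modules.}
\end{equation}

Give $\X_{r,s,\sigma}$ the product form multiplied by $(-1)^s$. The basis $\ms B(\X)$ is orthogonal modulo $v$. So $\bff^*$ and $-\bfe^*$ induce the partial maps inverse to $\bff$ and $\bfe$.

Define a $\U(\g_0)$-linear map
\[
\Theta:\X\longrightarrow F,\qquad u\ot x\ot u'\longmapsto u\,\omega(u')\,x .
\]

\begin{lem}\label{lem:inter}
We have $\sF\Theta=\Theta\bff$ and $\sE\Theta=\Theta\bfe$.
\end{lem}
\pf The formula for $\Theta$ defines a $\U(\g_0)$-linear map on $\mc A\ot T\ot\mc A^\omega$, which commutes with the projections to each level. This gives the first equality.

For the second, note that $eu-ue\in\mc A_{r-1}\U(\g_0)$ for $u\in\mc A_r$. Such an element lowers the level by at most $r-1$. So it contributes nothing to the level $N-r-s-1$, and $e$ may be moved past $u$. \qed\medskip

Let ${\rm pr}^\low$ be the orthogonal projection onto $F^\low$. Let $\bar L^\low\subset\bar L$ be the image of $L\cap F^\low$.

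\begin{lem}\label{lem:Kac}
Let $F'\subset F$ be a $\U(\g_0)$-submodule, and suppose that the image $\bar L'$ of $L\cap F'$ in $\bar L$ is stable under $\sF$ and $\sF^*$. Let $Y\subset F'\cap F^\low$ be a $\U(\mf l_0)$-submodule such that $eY=0$ and $h>0$ on the weights of $\K\ot Y$. Let $L_Y\subset L$ be a crystal lattice of $Y$.

Then $u\ot y\mapsto uy$ maps $\ms L(\K)\ot L_Y$ into $L$. Modulo $v$ this map is isometric for the product form, and its image lies in $\bar L'\cap\bar L^\low$.
\end{lem}
\pf The map is a homomorphism of $\U(\mf l)$-modules from the Kac module $\K\ot Y$ to $F$, and it preserves the contravariant forms. By Proposition \ref{prop:lattice}, both $L$ and $\bar L'\cap\bar L^\low$ are stable under $\te_i,\tf_i$ $(i\ne0)$. Now apply Proposition \ref{prop:Kac}(2). \qed

\subsection{Proof of Theorem \ref{thm:base}}
Put $F_{<\sigma}=\sum_{\sigma'<\sigma}\Theta(\X_{\sigma'})$. By Lemma \ref{lem:inter}, it is stable under $\U(\g_0)$, $\sF$ and $\sE$. On $\X_\sigma$, let $\Theta'$ be $\Theta$ followed by the orthogonal projection $\Pi$ onto $F_{<\sigma}^\perp$. We prove the following by increasing induction on $\sigma$.
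\begin{itemize}
\item[$({\rm C}_\sigma)$] The map $\Theta'$ sends $\ms L(\X_\sigma)$ into $L$. Modulo $v$ it is isometric and intertwines $\bff,\bff^*,\bfe,\bfe^*$ with $\sF,\sF^*,\sE,\sE^*$.
\end{itemize}

Assume this for all $\sigma'<\sigma$. Then $L\cap F_{<\sigma}$ is self-dual in $F_{<\sigma}$, so $\Pi$ is well defined and preserves $L$. The image of $L\cap F_{<\sigma}$ in $\bar L$ is stable under the four operators. Hence so is its orthogonal complement $\bar L'$, which is the image of $L\cap F_{<\sigma}^\perp$.\smallskip

{\it Step 1}. The part of level $N$ of $F_{<\sigma}$ has degree less than $\sigma$, so $T_\sigma\subset F_{<\sigma}^\perp$. Also $fT^\high=0$, because $N$ is the largest level. Apply the $\omega$-twist of Lemma \ref{lem:Kac} to $Y=T_\sigma^\high$ and $F'=F_{<\sigma}^\perp$.

By \eqref{eq:parts}, $\Theta$ maps $\ms L(Z_\sigma^\high)$ into $L$, isometrically modulo $v$, with image in $\bar L'$. By $\U(\kk)$-linearity the same holds on $\ms L(Z_\sigma)$. In particular $\Theta'\equiv\Theta$ there.\smallskip

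{\it Step 2}. We claim that $e$ kills $Y=\Theta'(Z_\sigma^\low)$. Let $y\in\Theta'(\X_{0,s,\sigma}^\low)$. Then $f^*y=\sF^*y$ has level $N-s+1$ and degree $\sigma-s-1$. If $\X_{r',s',\sigma'}$ has this level and degree, then
\[
r'+s'=s-1\quad\text{and}\quad\sigma'+r'-s'=\sigma-s-1,
\]
so $\sigma'<\sigma$. The map $\Theta$ is injective on $\bigoplus_{\sigma'<\sigma}\X_{\sigma'}$. By \eqref{eq:char}, every vector $x\in F$ of this level and degree therefore lies in $F_{<\sigma}$. Thus $(\sF^*y,x)=(y,\sF x)=0$, which proves the claim.

The weights of $\K\ot Y$ are weights of $F^\low$, so Lemma \ref{lem:Kac} applies to $Y$. For $u\in\K$, the operator ${\rm pr}^\low u$ on $F^\low$ is a polynomial in $\sF$ and elements of $\U(\mf l_0)$. So it preserves $F_{<\sigma}^\low$. For $u\in\ms L(\K)$ and $x\in\ms L(Z_\sigma^\low)$ we get
\[
\Theta'p(u\ot x)=\Pi\,{\rm pr}^\low(u\,\Theta x)=\Pi\,{\rm pr}^\low(u\,\Theta'x)\equiv u\,\Theta'x .
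\]
Hence $\Theta'$ maps $\ms L(\X_\sigma^\low)$ into $L$, isometrically modulo $v$. By $\U(\kk)$-linearity the same holds on $\ms L(\X_\sigma)$.\smallskip

{\it Step 3}. By Lemma \ref{lem:inter} and the stability of $\bar L'$,
\[
\sF\Theta'\equiv\Pi\sF\Theta'=\Pi\sF\Theta=\Theta'\bff ,
\]
and likewise $\sE\Theta'\equiv\Theta'\bfe$.

It remains to treat the adjoints. Let $\Pi_\sigma$ be the orthogonal projection onto $\Theta'(\X_\sigma)$. It is rational and preserves $L$, and $\Pi_\sigma\sF^*\Theta'\equiv\Theta'\bff^*$. We must show that $D=(1-\Pi_\sigma)\sF^*\Pi_\sigma$ is congruent to $0$.

On $F^\low$ we have $\sF\sF^*+\sF^*\sF\equiv1$, by \eqref{eq:cliff} and Proposition \ref{prop:lattice}. On $\X_\sigma^\low$ we have $\bff\bff^*+\bff^*\bff\equiv1$, by \eqref{eq:parts} and Proposition \ref{prop:Kac}(1). Multiply the first relation by $\Pi_\sigma$ on both sides and subtract the second. This gives $D^*D\equiv0$ on $F^\low$. By Lemma \ref{lem:Cstar}, $D\equiv0$ on $F^\low$.

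Since $\Pi_\sigma$ is $\U(\kk)$-linear, $D$ is a sum of terms $c_{\mu'\mu}^*\ot D_{\mu\mu'}$ in which $\mu'$ has lower level than $\mu$. By \eqref{eq:attain}, $D\equiv0$ on all of $F$. The $\omega$-twist of this argument treats $\sE^*$. This proves $({\rm C}_\sigma)$.\smallskip

By \eqref{eq:char}, $\Theta'(\ms L(\X))$ is a self-dual sublattice of $L$ of full rank, so it equals $L$. Let $B$ be the image of $\ms B(\X)$. It is a crystal base over $\U(\g_0)$. By Proposition \ref{prop:lattice} and $({\rm C}_\sigma)$, the pair $(\tf_m,\te_m)$ acts on it by $(\bff,\bff^*)$ where $h>0$, and $(\te_m,\tf_m)$ acts by $(\bfe,-\bfe^*)$ where $h<0$. These are pairs of mutually inverse partial maps. Hence $(L,B)$ is a crystal base of $F$.

No crystal operator changes the $\g_0$-component of the middle tensor factor. Conversely, every element is connected to one in $\ms B(\X^\low)$. By \eqref{eq:parts} and the connectedness of the crystals of Kac modules, it is then connected to some $\ms B(Z_\sigma)$. The same argument on the high part connects it to $\ms B(T)$. So the components of $B$ correspond to the $\g_0$-components of $\ms B(T)$, which are given by Proposition \ref{prop:sign}(1). \qed

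\begin{rem}\label{rem:strip}{\rm
Theorem \ref{thm:main} does not cover the weights with $-n<a_1-|b_m|\le m+1$. For most of them the range can be narrowed.

In the proof of Theorem \ref{thm:non} one may start from any $\kk$-highest vector with $\de_n$-coordinate $a_1$. Suppose that $n\ge2$ and $|b_m|\ge a_2+n-1$. Apply Proposition \ref{prop:sign}(1), with $n-1$ in place of $n$, to the weight $\la-a_1\de_1$, and then permute the $\de_j$. This gives such a vector whose last $\e$-coordinate has absolute value at most $|b_m|-n+1$. So there is no crystal lattice if $|b_m|<a_1+n-m-2$, and only $m+2$ values of $|b_m|-a_1$ remain.

For typical $\la$ with $b_m\ge0$, we expect that a crystal base exists exactly when $(\la+\rho|\de_1+\e_m)>0$. This is not proved here.}
\end{rem}

\end{document}
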